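\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{mydef}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
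\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}

\title[Stable bundles on very general blowups]{Existence of stable bundles for very general blowups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_m$ be the blowup of $\PP^2$ at $m$ very general points. When $m\geq 18$, we classify in every rank the Chern characters of vector bundles on $X_m$ that are stable for some polarization. The answer involves neither exceptional bundles nor the canonical class. If $c_1$ is primitive modulo the rank $r$, and is not characteristic when $r$ is even, the only condition is $2rc_2-(r-1)c_1^2\geq r-1$. We also find one ray of polarizations along which every such character eventually becomes stable. The proofs do not use the SHGH conjecture. That conjecture implies the same classification for $10\leq m\leq 17$.
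\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X_m$ be the blowup of $\PP^2$ at $m$ very general points, with canonical class $K$. For a polarization $H$, let $M_H(\bv)$ be the moduli space of Gieseker $H$-semistable sheaves of Chern character $\bv$. We study the existence problem in the following form: which $\bv$ are Chern characters of vector bundles that are stable for at least one $H$?

\subsection{Existence}
Dr\'ezet and Le Potier solved this problem for $\PP^2$ by inequalities indexed by exceptional bundles \cite{DLP}. Coskun and Huizenga treated Hirzebruch surfaces \cite{CH21}. Building on work of Rudakov \cite{Rud}, Levine and Zhang proved a criterion of the same kind for anticanonically polarized del Pezzo surfaces of degree at least $3$ \cite{LZ}. For more points, Zhao studied polarizations close to the class of a line \cite{Zhao}. These results concern polarizations with $K.H<0$, for which stable sheaves are unobstructed.

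When $m\geq 10$ there are polarizations with $K.H>0$. Neither the ample cone nor the cohomology of line bundles is known in this range; both are predicted by the Segre-Harbourne-Gimigliano-Hirschowitz (SHGH) conjecture. The closest earlier work is \cite{CH24}. There Coskun and Huizenga describe moduli spaces of rank $2$ bundles with $c_1=K$ for polarizations near the Nagata ray, unconditionally for $m=16,25$ and assuming SHGH for $10\leq m\leq 15$. They find that these spaces can be disconnected.

Our main result treats all ranks and all first Chern classes. For a Chern character of rank $r>0$, write $\nu=c_1/r$ for the total slope and
\[
Q(\bv)=2rc_2-(r-1)c_1^2=2r^2\Delta(\bv).
\]

\begin{mydef}
A Chern character $\bv$ satisfies the \emph{decomposition condition} if $\bv=\bv_1+\bv_2$ for integral Chern characters $\bv_i$ of ranks $r_i>0$ such that
\[
(\nu(\bv_1)-\nu(\bv_2))^2<0,\qquad Q(\bv_1)\geq r_1-1,\qquad Q(\bv_2)\geq r_2-1.
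\]
\end{mydef}

\begin{theorem}[Theorem \ref{existence}]
\label{intro theorem}
Let $m\geq 18$, and let $\bv$ be a Chern character on $X_m$ of rank at least $2$. There is a vector bundle of Chern character $\bv$ that is slope stable for some polarization if and only if $\bv$ satisfies the decomposition condition.
\end{theorem}

Thus the set of stable triples $(r,c_1,c_2)$ is preserved by every isometry of $\Pic(X_m)$, including those that move $K$. Usually the condition reduces to one inequality. Call $\bv$ \emph{ordinary} if $c_1\not\equiv 0 \pmod p$ for each prime $p$ dividing $r$ and, when $r$ is even, $c_1\not\equiv K\pmod 2$.

\begin{corollary}
\label{intro corollary}
Let $m\geq 18$ and $r\geq 2$.
\begin{enumerate}
\item An ordinary character is the character of a stable bundle if and only if $Q(\bv)\geq r-1$.
\item A character with $c_1=0$ is the character of a stable bundle if and only if $c_2\geq 1$.
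\item Every character with $Q(\bv)\geq 4r$ is the character of a stable bundle.
\end{enumerate}
\end{corollary}

For comparison, a stable sheaf $\cV$ with $\Ext^2(\cV,\cV)=0$ has $r^2-Q(\cV)=\chi(\cV,\cV)\leq 1$. So $Q\geq r^2-1$ whenever $K.H<0$, and in particular for every polarization when $m\leq 9$. The stable bundles with $r-1\leq Q<r^2-1$ lie in moduli spaces of negative expected dimension. They are not prioritary, so the methods of \cite{LZ,CH21} do not reach them.

\subsection{Polarizations near the boundary of the nef cone}
Let $F$ be the class of the lines through the first point. We construct a real nef class $D$ with $D^2=0$ such that every character in Theorem \ref{intro theorem} is stable for $H_\eps=D+\eps F$, for all sufficiently small $\eps>0$ outside a discrete set. This ray takes over the role of the anticanonical polarization.

The proof has two parts. First, we choose $D$ so that the ray meets walls of every square and every congruence class at arbitrarily small $\eps$. Second, we show that at a wall with $\eps$ small, a polystable bundle deforms to one that is stable beyond the wall. Its deformations are obstructed in general. We use only those obtained by regluing along fibers of the ruling. These are unobstructed, and the inequality $K.D>0$ forces there to be many of them.

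Constructing stable bundles at walls is a classical idea; see \cite{Qin}. Our model is \cite{CH24}, where new components appear at walls given by Pell equations as the polarization approaches the Nagata ray. The comparison of Kodaira-Spencer maps with Quot schemes comes from \cite{DLP}. Our nef classes are obtained from de Fernex's theorem on ten points \cite{dF} by a collision argument in the spirit of \cite{Bir,CMR}.

There are two things we do not prove. We do not decide when $M_H(\bv)$ is nonempty for a prescribed $H$. For $10\leq m\leq 17$ the decomposition condition is necessary, but we prove that it is sufficient only under the SHGH conjecture.

\subsection{Outline}
Section \ref{prelims} fixes notation and states the results we quote. Section \ref{blowups} constructs the class $D$, and is the only place where $m\geq 18$ is used. In Section \ref{decomposition} we prove that the decomposition condition is necessary and study its arithmetic. Section \ref{deformations} contains the deformation argument. The classification is proved in Section \ref{existence section}.

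\section{Preliminaries}
\label{prelims}

\subsection*{Conventions}
We work over $\CC$, and $X=X_m$ with $m\geq 10$. The class of a line is $L$, the exceptional curves are $E_1,\dots,E_m$, and $F=L-E_1$. Chern characters are integral, so $c_1\in\Pic(X)$ and $c_2\in\ZZ$. On a negative definite subspace of $\Pic(X)_\RR$ we write $|\lambda|^2=-\lambda^2$. Our reference for sheaves is \cite{HL}.

\subsection{Numerical invariants}
The integer $Q$ is unchanged by twisting with a line bundle. Suppose $\bv=\bv_1+\bv_2$, where $\bv_i$ has rank $r_i>0$ and first Chern class $a_i$. Set $r=r_1+r_2$ and
\[
\eta(\bv_1,\bv_2)=r_2a_1-r_1a_2=rr_1(\nu(\bv_1)-\nu(\bv)).
\]
Since $Q=c_1^2-2r\ch_2$, we have
\begin{equation}
\label{additivity}
\frac{Q(\bv)}{r}=\frac{Q(\bv_1)}{r_1}+\frac{Q(\bv_2)}{r_2}-\frac{\eta(\bv_1,\bv_2)^2}{rr_1r_2}.
\end{equation}

\subsection{Stability}
Let $\cV$ be torsion-free. When testing stability, we consider subsheaves $\cS$ with $0<r(\cS)<r(\cV)$, and we put $\xi(\cS)=\nu(\cS)-\nu(\cV)$. For a real ample class $H$, the sheaf $\cV$ is \emph{$\mu_H$-semistable} if $H.\xi(\cS)\leq 0$ for all $\cS$, and \emph{$\mu_H$-stable} if the inequality is always strict.

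The usual theory holds for real classes \cite{GKP}. A $\mu_H$-semistable sheaf has a filtration with torsion-free $\mu_H$-stable factors of the same slope, and satisfies Bogomolov's inequality $Q\geq 0$. Duals and tensor products of $\mu_H$-semistable bundles are $\mu_H$-semistable. In a direct sum of $\mu_H$-stable bundles of one slope, every saturated subsheaf of that slope is a direct summand.

\begin{lemma}
\label{openness}
Let $H$ be a real ample class.
\begin{enumerate}
\item For the subsheaves of a bounded family of torsion-free sheaves, only finitely many classes $\xi$ with $H.\xi\geq 0$ occur. In particular, $\mu_H$-stability of a sheaf is open in $H$.
\item In flat families, $\mu_H$-semistability and $\mu_H$-stability are open. So is the property
\begin{equation}
\label{plus}
\cV\text{ is $\mu_H$-semistable, and }F.\xi(\cS)>0\text{ whenever }H.\xi(\cS)=0.
\end{equation}
\end{enumerate}
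\end{lemma}

\begin{proof}
The sheaves embed in $\cO(A)^{\oplus r}$ for a fixed divisor $A$. Then $r(\cS)A-c_1(\cS)$ is effective, and there are finitely many effective classes of bounded $H$-degree. Applying this at the vertices of a small simplex around $H$ gives openness in $H$. If one of the properties in (2) fails, it fails for a saturated subsheaf with $H.\xi\geq 0$. These subsheaves are bounded by (1) and Grothendieck's lemma. So the locus of failure is the image of finitely many relative Quot schemes, and is closed.
\end{proof}

\subsection{The ruling}
The pencil $|F|$ defines a map $\pi:X\to\PP^1$ whose singular fibers are $E_i+(L-E_1-E_i)$ for $i\geq 2$. A torsion-free sheaf $\cV$ splits on the generic fiber as $\bigoplus\cO(f_i)$ with $f_1\geq\dots\geq f_r$. We call the $f_i$ its \emph{fiber degrees}. Saturating the partial sums gives a \emph{fiber filtration}
\[
0=\cV_0\subset\dots\subset\cV_r=\cV,\qquad \cV_i/\cV_{i-1}\cong I_{Z_i}(x_i),\qquad F.x_i=f_i,
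\]
where $x_i\in\Pic(X)$ and the $Z_i$ are finite subschemes.

\subsection{Quadratic forms}
We use strong approximation in the following form.

\begin{theorem}[{\cite[Chapter 9, Theorem 1.5]{Cas}}]
\label{strong}
Let $\Lambda$ be a nondegenerate indefinite integral lattice of rank at least $4$, and let $n\neq 0$ be an integer represented by $\Lambda\otimes\ZZ_p$ for every prime $p$. Given vectors $\eta_p\in\Lambda\otimes\ZZ_p$ of square $n$ for finitely many $p$, there is a vector of square $n$ in $\Lambda$ arbitrarily close to each $\eta_p$.
\end{theorem}

By the four squares theorem, this applies to $\Lambda=\Pic(X)$ and every $n<0$.

\section{Nef classes on blowups of the plane}
\label{blowups}

\begin{mydef}
A class $D\in\Pic(X)_\RR$ is \emph{admissible} if it is nef, is positive on every component of a fiber of $\pi$, and satisfies
\[
D^2=0,\qquad F.D=1,\qquad K.D>0.
\]
For $\eps>0$, the class $H_\eps=D+\eps F$ is then ample by Nakai's criterion for real classes \cite[Theorem 2.3.18]{Laz}. An admissible class is \emph{universal} if the following holds. For every $\eta\in\Pic(X)$ with $\eta^2<0$, every integer $N\geq 1$ and every $\delta>0$, there are $\eta'\in\Pic(X)$ and $0<\eps<\delta$ with
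\[
\eta'\equiv\eta\pmod N,\qquad \eta'^2=\eta^2,\qquad H_\eps.\eta'=0,\qquad F.\eta'\neq 0.
\]
\end{mydef}

The goal of this section is the following statement.

\begin{prop}
\label{universal}
There is a universal class on $X_m$ if $m\geq 18$. There is also one if $m\geq 10$ and every integral curve of negative self-intersection on $X_m$ is a $(-1)$-curve.
\end{prop}

The second hypothesis is a well-known consequence of the SHGH conjecture.

Let $\Gamma=3L-E_1-\dots-E_9$. The orthogonal complement $R$ of $\langle\Gamma,E_9\rangle$ in $\Pic(X_9)$ is the negative definite root lattice of type $\mathrm E_8$. Fix a vector $y=(y_{10},\dots,y_m)$ of positive real numbers, with Euclidean length $|y|$. For $w\in R_\RR$, put
\[
D_w=E_9+\frac{1+|w|^2+|y|^2}{2}\,\Gamma+w-\sum_{i\geq 10}y_iE_i.
\]
Then $D_w^2=0$, $\Gamma.D_w=1$ and $K.D_w=\sum y_i-1$. The classes $F$ and $D_w$ lie on distinct rays in the boundary of the positive cone, so $F.D_w>0$.

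Every integral class can be written uniquely as
\begin{equation}
\label{coordinates}
\eta=bE_9+t\Gamma+\rho-\sum_{i\geq 10}k_iE_i,\qquad b,t,k_i\in\ZZ,\quad \rho\in R.
\end{equation}
Here $b=\Gamma.\eta$ and $\eta^2=2bt-b^2-|\rho|^2-|k|^2$. When $b\neq 0$, expanding gives
\begin{equation}
\label{sphere}
2b\,D_w.\eta=\eta^2+|\rho-bw|^2+|k-by|^2.
\end{equation}

\subsection{Spheres of nef classes}
The first lemma is de Fernex's theorem \cite{dF} for points on a cubic.

\begin{lemma}
\label{ten}
Let $Y$ be the blowup of $\PP^2$ at ten very general points of a smooth cubic. Every class $P$ in the closed positive cone of $Y$ with $K_Y.P=0$ is nef.
\end{lemma}

\begin{proof}
We only need to test integral curves $C$ with $C^2<0$ other than the cubic. Restriction of $\Pic(Y)$ to the cubic is injective, so $C$ meets the cubic and $K_Y.C<0$. Hence $C$ is a $(-1)$-curve. The class $C-K_Y$ is effective of square zero, so it lies in the closed positive cone. Thus $P.C=P.(C-K_Y)\geq 0$.
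\end{proof}

\begin{lemma}
\label{collision}
Let $X'$ be the blowup of $\PP^2$ at $m-8$ very general points $q_0,q_{10},\dots,q_m$. Suppose that
\[
D'=L+e(L-E_0)-\sum_{i\geq 10}y_iE_i
\]
is nef on $X'$ and has square zero. Then $D_w$ is nef on $X_m$ for every $w\in R_\RR$.
\end{lemma}

\begin{proof}
We have $e=D'.E_0\geq 0$ and $|y|^2=2e+1$. Hence $D_w=P+e\Gamma-\sum y_iE_i$, where
\[
P=E_9+\Big(1+\frac{|w|^2}{2}\Big)\Gamma+w\in\Pic(X_9)_\RR,\qquad P^2=P.\Gamma=1.
\]
Clearly $D_w.E_i>0$ for $i\geq 10$. Any other integral curve has class $C=A-\sum_{i\geq 10}k_iE_i$ with $A\in\Pic(X_9)$ and $k_i\geq 0$. By semicontinuity this class is effective for all distinct positions of the last $m-9$ points on $X_9$.

Regard $\Gamma$ as the smooth cubic on $X_9$. Choose a very general point $x\in\Gamma$ and analytic coordinates $(u,v)$ at $x$ with $\Gamma=\{v=0\}$. Let $s$ be a nonzero section of $\cO(A)$. The class $P-E_x$ is nef by Lemma \ref{ten}, so $s$ vanishes to order at most $P.A$ at $x$. After removing all copies of $\Gamma$ from its divisor, the remainder has multiplicity at most $\Gamma.A$ at $x$, since $\Gamma^2=0$. Therefore the leading form $g$ of $s$ satisfies
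\begin{equation}
\label{degrees}
\deg g\leq P.A,\qquad \deg_u g\leq\Gamma.A.
\end{equation}

Choose a basis $s_j$ of $H^0(X_9,\cO(A))$ whose leading forms $g_j$ are linearly independent. Then $\tau^{-\deg g_j}s_j(\tau u,\tau v)$ converges to $g_j$ uniformly on compact sets as $\tau\to 0$. Take very general points $q_{10},\dots,q_m\in\CC^2$. For each small $\tau\neq 0$, some nonzero section has multiplicity at least $k_i$ at every point $\tau q_i$. Normalize its coefficients in the rescaled basis and pass to a limit. We obtain a nonzero polynomial $g$ that satisfies \eqref{degrees} and has multiplicity at least $k_i$ at $q_i$.

Let $q_0$ be the point at infinity on the $u$-axis. The plane curve $g=0$ has multiplicity $\deg g-\deg_u g$ at $q_0$. Since $D'$ is nef,
\[
0\leq\deg g+e\deg_u g-\sum y_ik_i\leq P.A+e\,\Gamma.A-\sum y_ik_i=D_w.C.\qedhere
\]
\end{proof}

\begin{lemma}
\label{irrational}
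For $n\geq 10$ there is a nef class $D'$ on $X_n$ with $D'^2=K.D'=0$ such that the only integral classes orthogonal to $D'$ are the multiples of $K$.
\end{lemma}

\begin{proof}
The Weyl group $W_n$ fixes $K$ and preserves the nef cone of $X_n$ \cite{Nag}. Let $\Omega$ be the closure of the orbit of the ray of $\Gamma$ in the sphere of rays. It is compact, and its rays are nef, of square zero and orthogonal to $K$. By Baire's theorem it suffices to show that $\Omega\setminus\zeta^\perp$ is dense in $\Omega$ for each integral class $\zeta\notin\ZZ K$. Using the action of $W_n$, it is enough to approximate the ray of $\Gamma$.

The classes $\Gamma_I=3L-\sum_{i\in I}E_i$ with $|I|=9$ lie in the orbit and span $K^\perp$ over $\QQ$. We have $\Gamma_I.\Gamma>0$ unless $\Gamma_I=\Gamma$. The affine Weyl group $W_9\subset W_n$ contains the translations
\[
T_\rho(x)=x+(x.\Gamma)\rho-\big(x.\rho+\tfrac12(x.\Gamma)\rho^2\big)\Gamma,\qquad\rho\in R.
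\]
As $|\rho|\to\infty$, the ray of each $T_\rho(\Gamma_I)$ tends to the ray of $\Gamma$. For each $\rho$ these classes span $K^\perp$, so one of them is not orthogonal to $\zeta$.
\end{proof}

\subsection{Walls meeting a sphere}

\begin{lemma}
\label{density}
Suppose $1,y_{10},\dots,y_m$ are linearly independent over $\QQ$. Let $\eta\in\Pic(X)$ have square $-M<0$, and let $N\geq 1$ and $\delta>0$. For $w$ in a dense open subset of $R_\RR$, there is a class $\eta'\equiv\eta\pmod N$ of square $-M$ with $F.\eta'\neq 0$ and
\begin{equation}
\label{small}
0<-\frac{D_w.\eta'}{(F.D_w)(F.\eta')}<\delta.
\end{equation}
\end{lemma}

\begin{proof}
The condition is open, so we prove density. Use the coordinates \eqref{coordinates}. There is a class of square $-M$ with $b=1$. Apply Theorem \ref{strong} to approximate it at one prime not dividing $N$, and to approximate $\eta$ at the primes dividing $N$. This lets us assume $b\neq 0$. Changing signs, we assume $b>0$. Put $N'=2bN$.

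The vectors $w^*=\tau\rho^*$ with $\tau>0$ and $0\neq\rho^*\equiv\rho\pmod{N'}$ are dense in $R_\RR$. Fix one. The complement of $\rho^*$ in $R_\QQ$ has rank $7$, and a positive definite rational form of rank at least $4$ represents $1$. So there are pairwise orthogonal vectors $e_1,\dots,e_4\in N'R$, orthogonal to $\rho^*$, with a common norm $|e_i|^2=n>0$.

By Kronecker's theorem there are arbitrarily large integers $u\equiv 1\pmod{N'n}$ for which some integer vector $k'\equiv k\pmod{N'}$ satisfies $|k'-buy|<1$. For such $u$, put $b'=bu$, and choose an integer $j\equiv 1\pmod{N'}$ with $|j-\tau b'|\leq N'$. Since $n$ is prime to $u$, there is an integer $0\leq s<u$ with
\[
b'^2+j^2|\rho^*|^2+ns+|k'|^2-M\equiv 0\pmod u.
\]
Write $s=s_1^2+\dots+s_4^2$ and set $\rho'=j\rho^*+\sum s_ie_i$. Then $\rho'\equiv\rho\pmod{N'}$.

The integer $b'^2+|\rho'|^2+|k'|^2-M$ is divisible by $u$ and congruent to $2bt$ modulo $2bN$. It therefore equals $2b't'$ for an integer $t'\equiv t\pmod N$. The class $\eta'$ with coordinates $(b',t',\rho',k')$ has square $-M$ and is congruent to $\eta$ modulo $N$.

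Now let $u\to\infty$. Since $s_i=O(\sqrt u)$, the point $w=\rho'/b'$ tends to $w^*$, and $\eta'/b'$ tends to $D_{w^*}$. In particular $F.\eta'\to+\infty$. By \eqref{sphere} we have $-M\leq 2b'D_w.\eta'<0$. Hence \eqref{small} holds for large $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{universal}]
We first find $y$ such that $1,y_{10},\dots,y_m$ are linearly independent over $\QQ$, $\sum y_i>1$, and every $D_w$ is nef.

If $m\geq 18$, apply Lemma \ref{irrational} to the surface $X'$ of Lemma \ref{collision}, and scale so that $D'.(L-E_0)=1$. Put $y_i=D'.E_i$. The span of $L-E_0,E_{10},\dots,E_m$ is orthogonal to $L-E_0$, so it does not contain $K_{X'}$. This gives the independence, and in particular $y_i>0$. The equation $K_{X'}.D'=0$ reads $\sum y_i=2e+3$. Every $D_w$ is nef by Lemma \ref{collision}.

Under the second hypothesis, take any $y_i>1$ with the required independence. It suffices to test $D_w$ on a $(-1)$-curve $C$ other than $E_{10},\dots,E_m$. Its coordinates satisfy $k_i\geq 0$ and $\sum k_i=b-1$, because $K.C=-1$. So $b\geq 1$ and $|k-by|\geq 1$, and $D_w.C\geq 0$ by \eqref{sphere}.

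For each component $C$ of a fiber, $D_w.C$ is a nonzero polynomial in $w$: either $\Gamma.C\neq 0$, or $C=E_i$ with $i\geq 10$. By Baire's theorem we can choose $w$ off the zero sets of these polynomials and inside the open sets of Lemma \ref{density}, for all $\eta$, $N$ and rational $\delta$. Then $D=D_w/(F.D_w)$ is universal.
\end{proof}

\section{The decomposition condition}
\label{decomposition}

\subsection{A Bogomolov-type inequality}

\begin{lemma}
\label{numerics}
Let $\bv$ have rank $r\geq 2$ and first Chern class $a$.
\begin{enumerate}
\item If $\bv$ satisfies the decomposition condition, then $Q(\bv)\geq r-1$.
\item If some class $\eta\equiv a\pmod r$ satisfies $0<-\eta^2\leq(r-1)Q(\bv)-r(r-2)$, then $\bv$ satisfies the decomposition condition.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the integer $-\eta(\bv_1,\bv_2)^2$ is at least $1$, so \eqref{additivity} gives
\[
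\frac{Q(\bv)}{r}\geq 2-\frac1{r_1}-\frac1{r_2}+\frac{1}{rr_1r_2}=\frac{r-1}{r}+\frac{(r+1)(r_1-1)(r_2-1)}{rr_1r_2}.
\]
For (2), write $\eta=a-rx$ and take $\bv_1=\ch\cO(x)$. Then $\eta(\bv_1,\bv_2)=-\eta$, and \eqref{additivity} gives $rQ(\bv_2)=(r-1)Q(\bv)+\eta^2\geq r(r-2)$.
\end{proof}

\begin{prop}
\label{necessary}
Let $\cV$ have rank $r\geq 2$ and be $\mu_H$-semistable for a real ample class $H$. Then either $\cV\cong\cO(x)^{\oplus r}$ for some $x$, or $\ch\cV$ satisfies the decomposition condition.
\end{prop}

\begin{proof}
We induct on $r$. By Lemma \ref{numerics}(1), a slope semistable sheaf of rank $s<r$ either has $Q\geq s-1$ or has the form $\cO(x)^{\oplus s}$.

Suppose first that the fiber degrees of $\cV$ are not all equal. Then some subsheaf has $F.\xi>0$. By Lemma \ref{openness} there is a least $t\geq 0$ for which such a subsheaf has $(H+tF).\xi=0$. The sheaf $\cV$ is $\mu_{H+tF}$-semistable. It is an extension of two semistable sheaves $\cV'$ and $\cV''$ with the same slope and different total slopes. By the Hodge index theorem, $(\nu(\cV')-\nu(\cV''))^2<0$.

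This is the required decomposition unless one of the two, say $\cV'$, is $\cO(x)^{\oplus s}$ with $s\geq 2$. In that case $\cO(x)^{\oplus(s-1)}\oplus\cV''$ is semistable and has $Q>0$ by \eqref{additivity}. It therefore has $Q\geq r-2$, and we may take $\bv_1=\ch\cO(x)$.

Now suppose the fiber degrees are equal. After twisting, the classes $x_i$ of a fiber filtration lie in $F^\perp$. Let $\bar x_i$ be their images in the negative definite lattice $F^\perp/\ZZ F$, and let $\ell$ be the total length of the $Z_i$. Then
\[
Q(\cV)=2r\ell+\sum_{i<j}|\bar x_i-\bar x_j|^2.
\]

Assume the $\bar x_i$ are not all equal. Choose $i$ such that $\bar x_i$ differs from their mean. If $r\geq 3$ and the remaining classes are all equal, choose one of those instead. Take $\bv_1=\ch\cO(x_i)$. Then $(x_i-\nu(\cV))^2<0$. At least $r-2$ pairs among the remaining classes are unequal, so $Q(\bv_2)\geq r-2$.

If the $\bar x_i$ are all equal, twist so that $x_i\in\ZZ F$. If $\ell>0$, then $Q(\cV)\geq 2r$, and Lemma \ref{numerics}(2) applies to $\eta=c_1(\cV)-rE_2$, which has square $-r^2$. If $\ell=0$, then $\cV$ is an iterated extension of line bundles pulled back from $\PP^1$. So $\cV=\pi^*\pi_*\cV$ splits, and semistability forces its summands to be equal.
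\end{proof}

\subsection{Ordinary characters}
Characters of rank $1$ are ordinary. The next two lemmas allow us to apply the decomposition condition inductively.

\begin{lemma}
\label{ordinary}
An ordinary character $\bv$ of rank $r\geq 2$ with $Q(\bv)\geq r-1$ satisfies the decomposition condition.
\end{lemma}

\begin{proof}
Let $a=c_1(\bv)$ and $M=(r-1)Q(\bv)-r(r-2)\geq 1$. By Lemma \ref{numerics}(2) and Theorem \ref{strong}, it suffices to solve $(a+rx)^2=-M$ over $\ZZ_p$ for each prime $p\mid r$. Setting $x=uz$ with $z\in\Pic(X)$ and $u\in\ZZ_p$, the equation becomes
\[
2(a.z)u+rz^2u^2=(r-2)(a^2+1)-2(r-1)c_2(\bv).
\]
For odd $p$, choose $z$ with $a.z$ prime to $p$ and apply Hensel's lemma. For $p=2$, the classes $a$ and $K$ are independent modulo $2$, and $z^2\equiv K.z\pmod 2$. So we can choose $z$ with $a.z$ odd and $z^2$ even. The right side is even, and Hensel's lemma applies after dividing by $2$.
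\end{proof}

\begin{lemma}
\label{perturb}
If $\bv$ satisfies the decomposition condition, then it does so with $\bv_1$ and $\bv_2$ ordinary.
\end{lemma}

\begin{proof}
Start with any decomposition, and let $a_i=c_1(\bv_i)$ and $\eta=\eta(\bv_1,\bv_2)$. Let $p$ divide $N=2rr_1r_2$. The lattice $R\otimes\ZZ_p$ is a sum of four hyperbolic planes. Together with $\Gamma$, it gives a totally isotropic direct summand of $\Pic(X)\otimes\ZZ_p$ of rank $5$. The vectors in this summand orthogonal to $a_1$ and $a_2$ form a direct summand of rank at least $3$, so they have at least $8$ residues modulo $p$. Choose one of them, $x_p$, such that neither $a_1+x_p$ nor $a_2-x_p$ is congruent to $0$ or $K$ modulo $p$.

We have $(\eta+rx_p)^2=\eta^2$ and $(a_1+x_p)^2=a_1^2$. Approximate the vectors $\eta+rx_p$ modulo $N$ using Theorem \ref{strong}. This gives $x\in\Pic(X)$ with $(\eta+rx)^2=\eta^2$ and $x\equiv x_p\pmod{2r_1r_2}$ in each $\Pic(X)\otimes\ZZ_p$.

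Since $(a_1+x)^2\equiv a_1^2\pmod{2r_1}$, there is an integral character $\bv_1'$ of rank $r_1$ with first Chern class $a_1+x$ and $Q(\bv_1')=Q(\bv_1)$. Put $\bv_2'=\bv-\bv_1'$. Both characters are ordinary, and $\eta(\bv_1',\bv_2')=\eta+rx$. Finally $Q(\bv_2')=Q(\bv_2)$ by \eqref{additivity}.
\end{proof}

\section{Deformations along the ruling}
\label{deformations}

Throughout this section $D$ is an admissible class and $\alpha=K.D>0$. We write $\mu_\eps$ for $\mu_{H_\eps}$. Every class has an expansion
\begin{equation}
\label{expansion}
x=(F.x)D+(D.x)F+\lambda,
\end{equation}
where $\lambda$ lies in the negative definite space $\langle D,F\rangle^\perp$.

\subsection{Direct images}
The following estimate takes the place of knowledge of the cohomology of line bundles. Note that it is independent of $\eps$.

\begin{lemma}
\label{direct image}
Let $\cW$ be a $\mu_\eps$-semistable bundle of rank $n$ with $H_\eps.c_1(\cW)=0$, and let $f_i$ be its fiber degrees. Then
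\[
h^1(\PP^1,\pi_*\cW)\geq\frac\alpha2\sum_{f_i\geq 0}f_i-\frac{nm}{8}.
\]
\end{lemma}

\begin{proof}
We first show that a class $x\in\Pic(X)$ with $f=F.x\geq 0$ satisfies
\begin{equation}
\label{line bundle}
\chi(\PP^1,\pi_*\cO(x))\leq\frac m8+(f+1)D.x-\frac{\alpha f}{2}.
\end{equation}
The image of $\pi^*\pi_*\cO(x)\to\cO(x)$ has the form $I_Z(x')$ with $Z$ finite. The divisor $x-x'$ is effective and supported on fibers, and $x'$ is nonnegative on all components of fibers. Hence $\pi_*\cO(x')=\pi_*\cO(x)$, $R^1\pi_*\cO(x')=0$ and $D.x'\leq D.x$.

Write $K=-2D+\alpha F+\kappa$ and $x'=fD+(D.x')F+\lambda$ as in \eqref{expansion}. Then $|\kappa|^2=m-9-4\alpha$, and Riemann-Roch gives
\[
\chi(\cO(x'))=1+(f+1)D.x'-\frac{\alpha f}2-\frac{|\lambda|^2+\kappa.\lambda}{2}.
\]
Since $|\lambda|^2+\kappa.\lambda\geq-|\kappa|^2/4$, this proves \eqref{line bundle}.

Take a fiber filtration of $\cW$, with classes $x_i$. It splits on the generic fiber, so it induces a filtration of $\pi_*\cW$ whose quotients are subsheaves of full rank in the $\pi_*\cO(x_i)$. These vanish when $f_i<0$. Since $D.x_i\leq H_\eps.x_i$ when $f_i\geq 0$, we get
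\[
\chi(\pi_*\cW)\leq\frac{nm}8+\sum_{f_i\geq 0}(f_i+1)H_\eps.x_i-\frac\alpha2\sum_{f_i\geq 0}f_i.
\]
By semistability, $H_\eps.(x_1+\dots+x_j)\leq 0$ for every $j$. The weights $f_i+1$ are positive and nonincreasing, so the middle term is nonpositive by partial summation.
\end{proof}

\subsection{Crossing a wall}

\begin{prop}
\label{crossing}
Let $\bv$ have rank $r\geq 2$. There is a constant $B>0$, depending only on $D$, $r$ and $Q(\bv)$, with the following property. Suppose a $\mu_\eps$-semistable sheaf of character $\bv$ has a subsheaf with $H_\eps.\xi=0$ and $|F.\xi|\geq B$. Then some sheaf of character $\bv$ is $\mu_{\eps'}$-stable for all $\eps'<\eps$ sufficiently close to $\eps$.
\end{prop}

\begin{proof}
Refine the saturation of the given subsheaf to a filtration with $\mu_\eps$-stable factors of the same slope. Let $\cU$ be the direct sum of the double duals of the factors. Then $\cU$ has the same rank and first Chern class as $\bv$, and $Q(\cU)\leq Q(\bv)$. Two of its fiber degrees differ by at least $B$.

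It suffices to find a sheaf of character $\ch\cU$ that satisfies \eqref{plus} for $H=H_\eps$. Such a sheaf is $\mu_{\eps'}$-stable for $\eps'$ slightly smaller than $\eps$, by Lemma \ref{openness}(1). Taking the kernel of a surjection onto a sheaf of finite length then restores the character $\bv$ and preserves slope stability.

\smallskip
\noindent\textbf{Step 1) A smooth family.} Cover $\PP^1$ by two affine lines $U_0$ and $U_1$. Choose sections $\phi_1,\dots,\phi_k$ of $\pi_*\sEnd(\cU)$ on $U_0\cap U_1$ representing a basis of $H^1(\PP^1,\pi_*\sEnd(\cU))$. Glue the restrictions of $\cU$ to $\pi^{-1}(U_0)$ and $\pi^{-1}(U_1)$ by $1+\sum t_j\phi_j$. By Grothendieck's existence theorem, this formal deformation comes from a bundle on $X\times\Sigma$, where $\Sigma=\Spec\CC[[t_1,\dots,t_k]]$. Its Kodaira-Spencer map is the inclusion
\[
H^1(\PP^1,\pi_*\sEnd(\cU))\hookrightarrow\Ext^1(\cU,\cU)
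\]
from the Leray spectral sequence.

The family is pulled back from a Quot scheme of finite type over $\CC$. If its geometric generic fiber satisfies \eqref{plus}, we are done by Lemma \ref{openness}(2). Assume it does not. It is semistable because $\cU$ is, so it has a saturated subsheaf $\cS$ with $H_\eps.\xi(\cS)=0$ and $F.\xi(\cS)\leq 0$. The subsheaf and its quotient are semistable. By \eqref{additivity}, Bogomolov's inequality and the Hodge index theorem,
\begin{equation}
\label{sub bound}
Q(\cS)/r(\cS)\leq Q(\bv)/r.
\end{equation}

\smallskip
\noindent\textbf{Step 2) An upper bound.} An irreducible component of the relative Quot scheme through $\cS$ dominates $\Sigma$. By properness it contains a closed point $z$ over the origin, and its dimension at $z$ is at least $k$. The point $z$ is a subsheaf $\cS_0\subset\cU$ with $\ch\cS_0=\ch\cS$. Its saturation $\cS'$ has the same slope as $\cU$. Hence $\cU=\cS'\oplus\cT$ for a bundle $\cT$, and $\mathcal Z=\cS'/\cS_0$ has finite length $\ell$. Since $Q(\cS')\geq 0$, the inequality \eqref{sub bound} gives $\ell\leq Q(\bv)/(2r)$.

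There is an exact sequence \cite[Proposition 2.2.7]{HL}
\[
0\to\Hom(\cS_0,\cT\oplus\mathcal Z)\to T_z\Quot\to T_0\Sigma\xrightarrow{\ \omega\ }\Ext^1(\cS_0,\cT\oplus\mathcal Z),
\]
where $\omega$ is induced by the Kodaira-Spencer map. As $\dim T_z\Quot\geq k=\dim T_0\Sigma$, the rank of $\omega$ is at most
\[
\hom(\cS_0,\cT\oplus\mathcal Z)\leq\hom(\cS',\cT)+\hom(\cS',\mathcal Z)+\ext^1(\mathcal Z,\mathcal Z)\leq r^2+r\ell+2\ell^2.
\]
Put $\cW=\sHom(\cS',\cT)$. The image of $T_0\Sigma$ in $\Ext^1(\cS',\cT)$ is $H^1(\PP^1,\pi_*\cW)$. The map $\Ext^1(\cS',\cT)\to\Ext^1(\cS_0,\cT)$ is injective because $\Ext^1(\mathcal Z,\cT)=0$. Therefore
\begin{equation}
\label{upper}
h^1(\PP^1,\pi_*\cW)\leq r^2+r\ell+2\ell^2.
\end{equation}

\smallskip
\noindent\textbf{Step 3) A lower bound.} The bundle $\cW$ is $\mu_\eps$-semistable of slope zero and has rank at most $r^2$. Since $F.\xi(\cS)\leq 0$, its fiber degrees have nonnegative sum. If $f$ is the largest of them, they all have absolute value at most $r^2f$. They are the differences between the fiber degrees of $\cT$ and those of $\cS'$. So any two fiber degrees of $\cU$ differ by at most $2r^2f$, and $f\geq B/(2r^2)$. Lemma \ref{direct image} now gives
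\[
h^1(\PP^1,\pi_*\cW)\geq\frac{\alpha B}{4r^2}-\frac{r^2m}{8}.
\]
This contradicts \eqref{upper} when $B$ is large in terms of $\alpha$, $m$, $r$ and $Q(\bv)$.
\end{proof}

\begin{mydef}
A number $\eps>0$ is a \emph{wall} for $\bv$ if some $\mu_\eps$-semistable sheaf of character $\bv$ has a subsheaf with $H_\eps.\xi=0$ and $F.\xi\neq 0$.
\end{mydef}

\begin{corollary}
\label{persistence}
The walls for $\bv$ have no accumulation point in $(0,\infty)$. There is a number $\delta>0$, depending only on $D$, $r$ and $Q(\bv)$, such that the following holds if $\bv$ has a wall $\eps_0<\delta$. For every $0<\eps\leq\eps_0$ there is a $\mu_\eps$-semistable sheaf of character $\bv$, and there is a $\mu_\eps$-stable one if $\eps$ is not a wall.
\end{corollary}

\begin{proof}
Let $\cS$ be a saturated subsheaf defining a wall $\eps$. Put $\eta=r\,r(\cS)\xi(\cS)\in\Pic(X)$ and $f=F.\eta\neq 0$. The expansion \eqref{expansion} reads $\eta=fD-\eps fF+\lambda$, and \eqref{additivity} gives
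\[
2\eps f^2+|\lambda|^2=-\eta^2\leq r^2Q(\bv).
\]
Thus only finitely many $\eta$ occur for $\eps$ in a compact subset of $(0,\infty)$. Also, only finitely many occur with $\eps\leq 1$ and $|f|\leq r^2B$. Each $\eta$ determines $\eps$. This proves the first claim, and shows that Proposition \ref{crossing} applies at every wall below a suitable $\delta$.

Start at $\eps_0$, and take a sheaf that is stable just below $\eps_0$. Decrease $\eps$ until it first fails to be stable, if it ever does. At that value it is semistable and has a subsheaf with $H_\eps.\xi=0$. We have $F.\xi\neq 0$, because the sheaf is stable for slightly larger $\eps$. So we are at another wall, and we repeat. The resulting sequence of walls is finite or tends to $0$.
\end{proof}

\subsection{Locally free sheaves}

\begin{lemma}
\label{locally free}
If there is a $\mu_H$-stable sheaf of character $\bv$ and rank $r\geq 2$, then there is a $\mu_H$-stable vector bundle of character $\bv$.
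\end{lemma}

\begin{proof}
The double dual of the sheaf is a stable bundle whose second Chern class is no larger. So it suffices to raise $c_2$ of a stable bundle $\cV$ by one. A fiber filtration presents $\cV$ as an extension of $I_Z(x_r)$ by the bundle $\cV_{r-1}$. Choose a point $p\notin Z$ and consider extensions of $I_{Z\cup p}(x_r)$ by $\cV_{r-1}$. One of them is the kernel of $\cV\to I_Z(x_r)\to\cO_p$, which is stable and locally free away from $p$. So the general extension has these two properties.

Comparing fiber degrees gives $H^2(\cV_{r-1}(-x_r))=\Hom(\cV_{r-1},\cO(x_r+K))^*=0$. Hence every local extension class at $p$ comes from a global one. The general extension is therefore nonsplit at $p$, and so is locally free there as well.
\end{proof}

\section{The existence theorem}
\label{existence section}

\begin{theorem}
\label{existence}
Let $m\geq 18$, or let $m\geq 10$ and assume the SHGH conjecture for $m$ points. Let $D$ be a universal class on $X_m$, as given by Proposition \ref{universal}. For a Chern character $\bv$ of rank $r\geq 2$, the following are equivalent.
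\begin{enumerate}
\item For some polarization $H$ there is a $\mu_H$-stable vector bundle of character $\bv$.
\item We have $\Delta(\bv)>0$, and $M_H(\bv)$ is nonempty for some polarization $H$.
\item The character $\bv$ satisfies the decomposition condition.
\item For all sufficiently small $\eps>0$ outside a discrete subset of $(0,\infty)$, there is a $\mu_{H_\eps}$-stable vector bundle of character $\bv$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{necessary} and Lemma \ref{numerics}(1) show that (1) implies (2) and that (2) implies (3). Since stability is open in the polarization, (4) implies (1). By Corollary \ref{persistence} and Lemma \ref{locally free}, it remains to prove that a character satisfying the decomposition condition has arbitrarily small walls.

We induct on $r$. By Lemma \ref{perturb}, there is a decomposition $\bv=\bv_1+\bv_2$ with both $\bv_i$ ordinary. If $r_i=1$, then $Q(\bv_i)\geq 0$, so $\bv_i$ is the character of a twisted ideal sheaf. If $r_i\geq 2$, then $\bv_i$ satisfies the decomposition condition by Lemma \ref{ordinary}, so the inductive hypothesis and Corollary \ref{persistence} apply to it. Hence, for all sufficiently small $\delta>0$, both $\bv_i$ are characters of $\mu_\eps$-semistable sheaves for every $\eps<\delta$.

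Let $\eta=\eta(\bv_1,\bv_2)$. Since $D$ is universal, there are $x\in\Pic(X)$ and $0<\eps<\delta$ such that $\eta'=\eta+rr_1r_2x$ satisfies
\[
\eta'^2=\eta^2,\qquad H_\eps.\eta'=0,\qquad F.\eta'\neq 0.
\]
Choose $\mu_\eps$-semistable sheaves $\cV_i$ of character $\bv_i$, and put
\[
\cV=\cV_1(r_2x)\oplus\cV_2(-r_1x).
\]
This sheaf has the same rank and first Chern class as $\bv$. The class $\eta(\cdot,\cdot)$ of its two summands is $\eta'$. By \eqref{additivity} we get $Q(\cV)=Q(\bv)$, so $\ch\cV=\bv$. The summands have the same $H_\eps$-slope and $F.\eta'\neq 0$, so $\eps$ is a wall for $\bv$.
\end{proof}

By Proposition \ref{necessary}, the only slope semistable sheaves of rank $r\geq 2$ with $\Delta=0$ are the sheaves $\cO(x)^{\oplus r}$. So the theorem also classifies the characters of semistable sheaves.

\begin{proof}[Proof of Corollary \ref{intro corollary}]
Part (1) follows from Lemmas \ref{numerics}(1) and \ref{ordinary}. In (2) we have $Q(\bv)=2rc_2$, so $c_2\geq 1$ is necessary. It is sufficient by Lemma \ref{numerics}(2) with $\eta=rE_1$.

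For (3), the classes $L-E_1$ and $L-E_2$ span a hyperbolic plane. Write $\nu(\bv)=s(L-E_1)+t(L-E_2)+\lambda$ with $\lambda$ orthogonal to both, so that $\nu(\bv)^2=2st+\lambda^2$. After twisting we may assume $0<s\leq 1$. Changing $t$ by an integer, we may also assume $-2\leq\nu(\bv)^2<0$. Then $\eta=c_1(\bv)$ satisfies
\[
0<-\eta^2\leq 2r^2\leq 4r(r-1)-r(r-2),
\]
and Lemma \ref{numerics}(2) applies.
\end{proof}

\begin{exmp}
The inequality $Q\geq r-1$ is not sufficient for all characters. Let $r=2$ and $c_1=K$. The decomposition condition asks for a class $\eta\equiv K\pmod 2$ with $0<-\eta^2\leq Q(\bv)$. The squares of such classes are exactly the integers congruent to $9-m$ modulo $8$, and $\chi(\bv)=2+(m-9-Q(\bv))/4$. So for $m\geq 18$, a stable bundle with these invariants exists if and only if
\[
\chi(\bv)\leq 2\left\lceil\frac{m-9}{8}\right\rceil.
\]
For $m=22$ this excludes the character with $Q=1$. For $m=25$ the extremal value is $\chi=4$, the case in which \cite{CH24} finds $25$ disjoint copies of $\PP^8$.
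\end{exmp}

\begin{exmp}
The bound $Q\geq r-1$ is already attained in every rank on $X_{10}$. By the recent proof of Nagata's conjecture \cite{OAI} (see also \cite{Tev}), the class $\sqrt{10}\,L-\sum E_i$ is nef, so a multiple $D$ of it is admissible. The positive solutions of $d^2-10k^2=-1$ give classes $x=dL-k\sum E_i$ with $x^2=-1$. They are orthogonal to $H_\eps$ for arbitrarily small $\eps>0$. Apply Corollary \ref{persistence} and Lemma \ref{locally free} to the characters of
\[
\cO^{\oplus(r-1)}\oplus\cO(x)\qquad\text{and}\qquad\cO^{\oplus(r-2)}\oplus\cO(x)\oplus\cO(-x).
\]
In each rank $r\geq 2$ we obtain stable bundles with $Q=r-1$, and stable bundles with $c_1=0$ and $c_2=1$. Neither kind exists on $X_m$ for $m\leq 9$ when $r\geq 3$.
\end{exmp}

\end{document}
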